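\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{On the recovery of local time from a noisy observation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ and $W$ be Brownian motions of the same filtration, with arbitrary dependence, and let $L$ be the local time of $B$ at zero. We ask when $L$ is adapted to the filtration of $W+cL$, where $c\neq0$. We prove that this holds for all $W$ whose instantaneous correlation with $B$ stays in a given closed interval if and only if $|c|$ exceeds the length of that interval. In particular $|c|>2$ always suffices, and Pitman's theorem is the extreme case of loss of information. We then replace $cL$ by an additive functional of $B$ and obtain an integral test for its recovery, which is sharp for independent noise.
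\end{abstract}

\section{Introduction}

A semimartingale is also a semimartingale in its own filtration, but its decomposition there may be a different one. The classical example is due to Pitman~\cite{Pitman}. Let $B$ be a Brownian motion, let $L$ be its local time at zero, and put $W=\int\mathrm{sgn}(B)\,dB$. Then $W+2L=|B|+L$ is a three dimensional Bessel process. An observer of this process sees an absolutely continuous drift and cannot compute $L$ from the past. With $W=B$ the outcome is the opposite: \'Emery and Perkins~\cite{EP} showed that a Brownian motion can be reconstructed after a multiple of its local time has been added to it.

These examples leave open which Brownian motions can hide a local time, and how large a multiple of it they can hide. We study this question for
$$
X=W+cL,\qquad d\langle B,W\rangle_t=\rho_t\,dt,
$$
where $\rho$ is any predictable process with values in $[-1,1]$. No Markov property is assumed, so $W$ may be designed from the whole past in order to conceal $L$. We show that concealment requires the correlation to have room to jump by $c$ as $B$ crosses zero. In Pitman's example it jumps from $-1$ to $1$.

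The main results are Theorem~\ref{T:main}, which gives this criterion, and Theorem~\ref{T:sharp}, which gives the exact threshold stated in the abstract. Theorems~\ref{T:measure} and~\ref{T:indep} concern general additive functionals. For these our answer is complete only for independent noise and measures of regular growth. The last subsection says what remains unsolved.

\subsection{Previous Results}

The closest works are \cite{Pitman} and \cite{EP}. Each treats one explicit $W$ built from $B$ alone. We recover the noiseless case $W=B$ for every $c$, but claim no priority for it. Nor do we claim the device of catching a singular drift on a predictable null set, or of recognizing such a set from backward increments, which we believe go back to~\cite{EP}. To our knowledge, the results for arbitrary dependence, the threshold and the integral test are new. Time reversal, which suffices in Markovian cases, is not available for a general predictable $\rho$. We replace it by an inequality for a version of Shiryaev's detection statistic~\cite{Shiryaev}.

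For independent noise there is a discrete relative of the problem, in which a coin is biased at the times of a hidden renewal process. Harris and Keane~\cite{HK} detect the bias when the renewal probabilities are not square summable; see also Levin, Pemantle and Peres~\cite{LPP}. The linear statistics and the second moment argument of Section~4 are continuous time versions of ideas from these papers. The same borderline occurs in marginally relevant pinning models~\cite{GLT}.

Finally, Krylov~\cite{Krylov} considered the exit time of a sum of two Brownian motions, one of which is observed. He proved that its conditional law is singular, using a boundary estimate that requires the observed motion to have a large enough diffusion coefficient. The case $c=0$ of Theorem~\ref{T:main} is a singularity statement of the same kind.

\subsection{Outline}

Section 2 reduces recovery to the mutual singularity of two measures on the predictable $\sigma$-field and records a time reversal formula. Section 3 treats local time at one level under arbitrary dependence. Section 4 treats additive functionals, with applications to independent noise and to the noiseless case.

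\section{Singular drifts and time reversal}

\subsection{Definitions and first lemmas}

Let $\mathbb F=(\mathcal F_t)$ satisfy the usual conditions, and let $B$ and $W$ be $\mathbb F$~Brownian motions started at zero. We write $L^x$ for the jointly continuous occupation densities of $B$, and $L=L^0$. For a finite signed measure $\mu$ on $\mathbb R$, of total variation $\|\mu\|$, put
$$
A^\mu_t=\int L^x_t\,\mu(dx),\qquad X=W+A^\mu .
$$
Let $\mathbb G$ be the usual augmentation of the natural filtration of $X$. The predictable $\sigma$-fields are denoted by $\mathcal P(\mathbb F)$ and $\mathcal P(\mathbb G)$, and $p_s$ is the centered Gaussian density of variance $s$.

\begin{definition}
Let $V$ be a continuous, increasing, $\mathbb F$~adapted process with $V_0=0$ and $E(V_t)<\infty$ for all $t$. We call $V$ \emph{visible} if there is $\Gamma\in\mathcal P(\mathbb G)$ such that almost surely
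$$
\int_0^\infty1_\Gamma\,dt=0\qquad\text{and}\qquad\int_0^\infty1_{\Gamma^c}\,dV_t=0 .
$$
\end{definition}

For a horizon $T$, define finite measures on $\Omega\times(0,T]$ by
$$
\lambda(H)=E\int_0^TH_t\,dt,\qquad\lambda_V(H)=E\int_0^TH_t\,dV_t .
$$
Then $V$ is visible if and only if $\lambda$ and $\lambda_V$ are mutually singular on $\mathcal P(\mathbb G)$ for every $T$.

\begin{lemma}\label{L:null}
If $\Gamma\in\mathcal P(\mathbb G)$ and $\int1_\Gamma\,dt=0$ a.s., then $\int_0^\cdot1_\Gamma\,dA^\mu$ is $\mathbb G$~adapted. In particular, if $A^{|\mu|}$ is visible, then $A^\mu$ and $W$ are $\mathbb G$~adapted.
\end{lemma}

\begin{proof}
By Stricker's theorem, $X$ is a $\mathbb G$~semimartingale. The integral of a bounded $\mathbb G$~predictable process against $X$ is the same in $\mathbb G$ and in $\mathbb F$, by the monotone class theorem (see~\cite{Protter}). Hence $\int1_\Gamma\,dX$ is $\mathbb G$~adapted. Computed in $\mathbb F$, it equals $\int1_\Gamma\,dA^\mu$, because $\int1_\Gamma\,dW$ has zero bracket.
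\end{proof}

The next lemma produces $\Gamma$ from any bounded statistic whose local averages under the two measures differ.

\begin{lemma}\label{L:gap}
Let $(\zeta^\epsilon)_{\epsilon>0}$ be uniformly bounded, nonnegative, $\mathbb G$~predictable processes, and let $\kappa<\kappa'$. Suppose that for every $H\in\mathcal P(\mathbb G)$,
\begin{equation}\label{eq:gap}
\lim_{\epsilon\to0}\lambda(1_H\zeta^\epsilon)=\kappa'\lambda(H),\qquad
\limsup_{\epsilon\to0}\lambda_V(1_H\zeta^\epsilon)\leq\kappa\lambda_V(H).
\end{equation}
Then $\lambda$ and $\lambda_V$ are mutually singular on $\mathcal P(\mathbb G)$.
\end{lemma}

\begin{proof}
The Lebesgue decomposition on $\mathcal P(\mathbb G)$ gives a $\lambda$-null set $\Gamma$ and $g\in L^1_+(\lambda)$ with $1_{\Gamma^c}\lambda_V=g\lambda$. By boundedness, the first limit in (\ref{eq:gap}) extends from indicators to $g$. Thus
$$
\kappa'\lambda(g)=\lim_{\epsilon\to0}\lambda_V(1_{\Gamma^c}\zeta^\epsilon)\leq\kappa\lambda_V(\Gamma^c)=\kappa\lambda(g),
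$$
and $\lambda(g)=0$.
\end{proof}

\subsection{Time reversal for a Markovian correlation}\label{S:rev}

Let $r:\mathbb R\to[-1,1]$ have bounded variation, and let $W'$ be a Brownian motion independent of $B$. By the \emph{Markovian model} we mean the case
$$
W=\int r(B)\,dB+\int\sqrt{1-r^2(B)}\,dW',
$$
with $\mathbb F$ generated by $(B,W')$. In this model we put
$$
\eta=\mu-dr,\qquad W^*=-\int r(B)\,dB+\int\sqrt{1-r^2(B)}\,dW' .
$$
Let $P_x$ be the law under which $B$ starts at $x$. The processes $W'$, $W$, $W^*$ and $X$ still start at zero, and $W^*$ is a Brownian motion under each $P_x$. Put $P_m=\int P_x\,dx$. The following lemma is an instance of the relation between forward and backward integrals in~\cite{FPS}.

\begin{lemma}\label{L:rev}
Fix $T>0$. Under $P_m$, the processes $(B_{T-s},\,X_T-X_{T-s})_{s\leq T}$ and $(B_s,\,W^*_s+A^\eta_s)_{s\leq T}$ have the same law.
\end{lemma}

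\begin{proof}
Put $\tilde B_s=B_{T-s}$ and $\tilde W'_s=W'_T-W'_{T-s}$. This transformation preserves $P_m$. Let $\tilde A$ denote the additive functionals of $\tilde B$, and let $R$ be a primitive of $r$. The It\^o--Tanaka formula, applied to $B$ and then to $\tilde B$, gives
$$
\int_{T-s}^Tr(B)\,dB=R(\tilde B_0)-R(\tilde B_s)-\tfrac12\tilde A^{dr}_s=-\int_0^sr(\tilde B)\,d\tilde B-\tilde A^{dr}_s .
$$
Given $B$, the integral against $W'$ is a Wiener integral. Its increment over $[T-s,T]$ is therefore $\int_0^s(1-r^2(\tilde B))^{1/2}d\tilde W'$. Finally, $A^\mu_T-A^\mu_{T-s}=\tilde A^\mu_s$. Adding the three terms proves the lemma.
\end{proof}

\section{Recovery of the local time at one level}

In this section $X=W+cL$ and $d\langle B,W\rangle_t=\rho_t\,dt$, where $\rho$ is $\mathbb F$~predictable with values in $[-1,1]$.

\subsection{An exponential inequality}

Fix real numbers $\alpha,\beta$, in either order, with $\beta-\alpha<c$. Put
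$$
K_t=\int_0^t\big(1_{\{B_u>0,\ \rho_u>\beta\}}+1_{\{B_u<0,\ \rho_u<\alpha\}}\big)du,\qquad\sigma_s=\inf\{t\geq s:K_t>K_s\}.
$$
Let $p=\sqrt{1+\beta^2}-\beta$ and $q=\sqrt{1+\alpha^2}+\alpha$. These numbers are positive, with $1/p=p+2\beta$ and $1/q=q-2\alpha$. Consequently
$$
\gamma:=\frac{p+q}2+c\ >\ \frac{p+q}2+\beta-\alpha=\frac12\Big(\frac1p+\frac1q\Big)>0 .
$$
Define $f(y)=\gamma^{-1}e^{-py}$ for $y\geq0$ and $f(y)=\gamma^{-1}e^{qy}$ for $y\leq0$. The last inequality says that
\begin{equation}\label{eq:kappa}
\kappa:=\frac12\int f(y)\,dy<1 .
\end{equation}
For $\epsilon>0$ and $s\leq t$, set
$$
Z_{s,t}=\exp\Big(-\frac{X_t-X_s}{\epsilon}-\frac{t-s}{\epsilon^2}\Big).
$$

\begin{lemma}\label{L:exp}
For every $s\geq0$,
$$
E\Big(\int_s^{\sigma_s}Z_{s,t}\,dL_t\ \Big|\ \mathcal F_s\Big)\leq\epsilon f(B_s/\epsilon).
$$
\end{lemma}

\begin{proof}
Write $Z_t=Z_{s,t}$. Then
$$
dZ_t=-Z_t\Big(\frac{dW_t}{\epsilon}+\frac{c\,dL_t}{\epsilon}+\frac{dt}{2\epsilon^2}\Big).
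$$
By the It\^o--Tanaka formula and integration by parts, the finite variation part of $\epsilon Z_tf(B_t/\epsilon)$ has differential
$$
\frac{Z_t}{\epsilon}\Big(\tfrac12f''-\rho_tf'-\tfrac12f\Big)(B_t/\epsilon)\,dt+Z_t\Big(\frac{f'(0+)-f'(0-)}2-cf(0)\Big)dL_t .
$$
The second bracket equals $-1$. The first equals $\frac12(p^2+2\rho_tp-1)f$ when $B_t>0$, and $\frac12(q^2-2\rho_tq-1)f$ when $B_t<0$. Since $p^2+2\beta p=q^2-2\alpha q=1$, it is nonpositive for almost every $t\in[s,\sigma_s]$. Therefore
$$
\epsilon Z_tf(B_t/\epsilon)+\int_s^tZ_u\,dL_u,\qquad t\geq s,
$$
stopped at $\sigma_s$, is a nonnegative local supermartingale. Fatou's lemma gives the result.
\end{proof}

\subsection{The recovery theorem}

For $0<\delta<t$, let $U^\pm_\delta(t)=\{s\in(t-\delta,t):\pm B_s>0\}$. The upper and lower jumps of the correlation across zero, just before time $t$, are
$$
J^+_t=\lim_{\delta\downarrow0}\Big(\esssup_{U^+_\delta(t)}\rho-\essinf_{U^-_\delta(t)}\rho\Big),\qquad
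J^-_t=\lim_{\delta\downarrow0}\Big(\essinf_{U^+_\delta(t)}\rho-\esssup_{U^-_\delta(t)}\rho\Big).
$$
Essential bounds refer to Lebesgue measure. Over the empty set, the supremum is $-1$ and the infimum is $1$.

\begin{theorem}\label{T:main}
Suppose that almost surely, for $dL$-almost every $t$, either $c>J^+_t$ or $c<J^-_t$. Then $L$ is visible. If moreover $c\neq0$, then $L$ and $W$ are $\mathbb G$~adapted.
\end{theorem}

\begin{proof}
Fix $T$, $\delta>0$ and $\alpha,\beta$ with $\beta-\alpha<c$. Put
$$
\Lambda=\{(\omega,t):t>\delta,\ K_t=K_{t-\delta}\}\in\mathcal P(\mathbb F),\qquad V=\int_0^\cdot1_\Lambda\,dL .
$$
We first prove that $V$ is visible. Since $\frac12\int_0^\infty E(e^{-W_u-u})\,du=1$, (\ref{eq:kappa}) allows us to choose finite $N$ and $M$ with
$$
\kappa':=E\Big(M\wedge\frac12\int_0^Ne^{-W_u-u}\,du\Big)>\kappa .
$$
The processes
$$
\zeta^\epsilon_t=M\wedge\frac1{2\epsilon^2}\int_{(t-N\epsilon^2)^+}^tZ_{s,t}\,ds
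$$
are bounded, continuous and $\mathbb G$~adapted. We check (\ref{eq:gap}), starting with rectangles $H=F\times(a,b]$, where $F\in\mathcal F_a$ and $b\leq T$.

\textbf{Step 1: the average under $dt$.} Define $\hat\zeta^\epsilon$ like $\zeta^\epsilon$, with $W$ in place of $X$. If $B_t\neq0$, then $L$ is constant near $t$, so $\zeta^\epsilon_t=\hat\zeta^\epsilon_t$ for small $\epsilon$. Hence $\lambda(|\zeta^\epsilon-\hat\zeta^\epsilon|)\to0$. For $t>a+N\epsilon^2$, the variable $\hat\zeta^\epsilon_t$ is independent of $\mathcal F_a$. Its mean is $\kappa'$, by scaling and reversal of the increments of $W$. Thus $\lambda(1_H\zeta^\epsilon)\to\kappa'\lambda(H)$.

Under any finite measure, a predictable set can be approximated by finite disjoint unions of rectangles. As $\zeta^\epsilon\leq M$, the limit holds for every $H\in\mathcal P(\mathbb F)$.

\textbf{Step 2: the average under $dV$.} Let $N\epsilon^2<\delta$. If $t\in\Lambda$ and $t-N\epsilon^2\leq s\leq t$, then $t\leq\sigma_s$. By Fubini's theorem,
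$$
\lambda_L(1_H1_\Lambda\zeta^\epsilon)\leq\frac1{2\epsilon^2}\int_{(a-N\epsilon^2)^+}^bE\Big(1_F\int_s^{\sigma_s}Z_{s,t}\,dL_t\Big)ds .
$$
Apply Lemma~\ref{L:exp}, dropping $1_F$ when $s<a$. With the occupation times formula, the right side is at most
$$
\frac{N\epsilon f(0)}2+\frac12\int f(y)\,E\big(1_F(L^{\epsilon y}_b-L^{\epsilon y}_a)\big)\,dy .
$$
The map $x\mapsto L^x_t$ is bounded and continuous in $L^1(P)$. Therefore
$$
\limsup_{\epsilon\to0}\lambda_L(1_H1_\Lambda\zeta^\epsilon)\leq\kappa\lambda_L(H).
$$
As in Step 1, this extends to every $H\in\mathcal P(\mathbb F)$. Replacing $H$ by $H\cap\Lambda$ gives the second half of (\ref{eq:gap}). By Lemma~\ref{L:gap}, $V$ is visible.

\textbf{Step 3: conclusion.} If $c>J^+_t$, then $t\in\Lambda$ for some rational $\alpha,\beta,\delta$ with $\beta-\alpha<c$. Replacing $(W,c)$ by $(-W,-c)$ leaves $\mathbb G$ unchanged and turns $J^+$ into $-J^-$, so the times with $c<J^-_t$ are covered in the same way. Thus $dL$ is carried by countably many predictable sets, on each of which it is visible. The union of the corresponding sets $\Gamma$ shows that $L$ is visible. The last assertion is Lemma~\ref{L:null}.
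\end{proof}

\begin{corollary}\label{C:cases}
Let $c\neq0$. Then $L$ is $\mathbb G$~adapted in each of the following cases.
\begin{itemize}
\item[(i)] The process $\rho$ takes its values in an interval of length less than $|c|$. This is automatic if $|c|>2$.
\item[(ii)] The paths of $\rho$ have left limits. This includes $W=B$ and $W$ independent of $B$.
\item[(iii)] We have $\rho=r(B)$, where $r$ is Borel with one-sided limits at zero, and $c\neq r(0+)-r(0-)$.
\end{itemize}
\end{corollary}

\begin{proof}
In (i), $J^+<|c|$ and $J^->-|c|$. In (ii), $J^+\leq0\leq J^-$. In (iii), $J^+_t\leq r(0+)-r(0-)\leq J^-_t$ at every zero $t>0$ of $B$.
\end{proof}

\subsection{The case of loss of information}

We now show that the value excluded in (iii) is a true exception.

\begin{theorem}\label{T:sharp}
Let $c\neq0$.
\begin{itemize}
\item[(i)] In the Markovian model with $r=r_+1_{(0,\infty)}+r_-1_{(-\infty,0]}$, the process $L$ is $\mathbb G$~adapted if and only if $c\neq r_+-r_-$.
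\item[(ii)] Let $I\subset[-1,1]$ be a closed interval of length $\ell$. Then $L$ is $\mathbb G$~adapted for every $(\mathbb F,B,W)$ such that $\rho$ takes its values in $I$ if and only if $|c|>\ell$.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency in both parts is Corollary~\ref{C:cases}. If $|c|\leq\ell$, we can choose $r_\pm\in I$ with $r_+-r_-=c$. So it remains to prove necessity in (i). Assume that $c=r_+-r_-$, so that $\eta=0$, and suppose that $L$ is $\mathbb G$~adapted.

If $|r_+|=|r_-|=1$, then $X=\pm(|B|+L)$. By Pitman's theorem (\cite{Pitman}, \cite[Chapter VI, \S3]{RY}), the law of $L_t$ given $(X_s)_{s\leq t}$ is uniform on $[0,|X_t|]$. But a continuous $\mathbb G$~adapted process is at time $t$ almost surely a function of $(X_s)_{s\leq t}$. This is a contradiction.

Otherwise we may assume $|r_-|<1$, since the case $|r_+|<1$ is the same on the other half-line. Let $F=\{B<0\text{ on }[1,2]\}$. Let $Y^i=(X_{i+s}-X_i)_{s\leq1}$ for $i=0,1,2$, and let $Q$ be Wiener measure on $C[0,1]$.

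On $F$, the path $Y^1$ coincides with
$$
U_s=r_-(B_{1+s}-B_1)+(1-r_-^2)^{1/2}(W'_{1+s}-W'_1).
$$
This is a Brownian motion independent of $\mathcal F_1$. Given $\mathcal F_1$ and $U$, the variable $B_2$ is Gaussian with variance $1-r_-^2>0$. Hence the law of $(Y^0,Y^1,B_2)$ on $F$ is absolutely continuous with respect to $\mathrm{Law}(Y^0)\otimes Q\otimes dx$.

By Lemma~\ref{L:rev} with $\eta=0$, every $Q$-null set $\mathcal N$ satisfies $P_x(Y^0\in\mathcal N)=0$ for almost every $x$. The Markov property at time $2$ and Fubini's theorem now give
$$
\mathrm{Law}(Y^0,Y^1,Y^2\mid F)\ \ll\ \mathrm{Law}(Y^0)\otimes Q\otimes Q .
$$
An absolutely continuous change of measure adds an absolutely continuous drift to a Brownian motion (the Girsanov--Lenglart theorem, \cite[Chapter III]{Protter}). So under $P(\cdot\mid F)$, the finite variation part of $X$ on $[2,3]$, in its own filtration, is absolutely continuous.

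On the other hand $F\in\mathcal F_2$, so $W=X-cL$ is still a martingale on $[2,3]$ under $P(\cdot\mid F)$, and it is adapted to that filtration. The finite variation part is therefore $c(L-L_2)$. Since $dL$ is singular, $L_3=L_2$ a.s.\ on $F$, which is false.
\end{proof}

\section{Recovery of additive functionals and applications}

We now work in the Markovian model of Section~\ref{S:rev}, with a general finite signed measure $\mu$ and $\eta=\mu-dr$. Write $I(x,u)=[x-u,x+u]$, and let $\nu$ be a finite positive measure.

\begin{assumption}[Infinite energy]\label{A:energy}
We have $\nu\ll|\eta|$, and for every Borel set $S$ with $\nu(S)>0$,
$$
\int_0^1\Big(\int_S|\eta|(I(x,u))\,\nu(dx)\Big)^2\frac{du}u=\infty .
$$
\end{assumption}

We call $\mu$ \emph{thick} if this holds with $\nu=|\mu|$ and $\eta=\mu$. Purely atomic measures are thick. So is $\mu$ if $|\mu|(I(x,u))\geq g(u)\geq0$ for $x$ in its support and small $u$, where $\int_{0}g(u)^2\,du/u=\infty$.

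Let $\mathcal H_\delta$ be the convex set of nonnegative step functions $h$ with compact support in $(0,\delta]$ and $\|h\|_2\leq1$. The next two lemmas provide linear statistics with large mean and bounded variance.

\begin{lemma}\label{L:mean}
Under Assumption~\ref{A:energy}, there are $h_n\in\mathcal H_{1/n}$ such that the functions $e_n(x)=E_x\int h_n\,dA^\eta$ satisfy $|e_n|\to\infty$ in $\nu$-measure.
\end{lemma}

\begin{proof}
Put $v_h(x)=\int h(s)\,(p_s*|\eta|)(x)\,ds$. For $h\in\mathcal H_{1/n}$ and $g\in L^\infty(\nu)$ with $0\leq g\leq1$, let
$$
\Psi(h,g)=\int\big(gv_h+(1-g)n\big)\,d\nu .
$$
This function is affine in each variable. It is weak$^*$ continuous in $g$, which ranges over a compact convex set. Fan's minimax theorem~\cite{Fan} gives $\sup_h\min_g\Psi=\min_g\sup_h\Psi$.

We have $(p_s*|\eta|)(x)\geq p_1(1)s^{-1/2}|\eta|(I(x,\sqrt s))$. So if $g\neq0$, the function $s\mapsto\int g\,(p_s*|\eta|)\,d\nu$ is not in $L^2(0,1/n)$, and $\sup_h\Psi(h,g)=\infty$. The minimum on the right is thus attained at $g=0$, and
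$$
\sup_{h\in\mathcal H_{1/n}}\int(v_h\wedge n)\,d\nu=n\,\nu(\mathbb R).
$$
Choose $h_n$ within $1$ of this supremum. Then $v_{h_n}\to\infty$ in $\nu$-measure.

By the differentiation theorem for measures, for $|\eta|$-almost every $x$ there are a sign and a radius $u_0>0$ such that $\eta^\mp(I(x,u))\leq\frac12\eta^\pm(I(x,u))$ for $u\leq u_0$. Integrating against $-p_s'(u)\,du$ over $(0,\infty)$ gives
$$
(p_s*\eta^\mp)(x)\leq\tfrac12(p_s*\eta^\pm)(x)+\|\eta\|\,p_s(u_0).
$$
The last term is bounded in $s$. Since $e_n(x)=\int h_n(s)(p_s*\eta)(x)\,ds$ and $\|h_n\|_1\leq1$, we obtain $|e_n(x)|\geq\frac13v_{h_n}(x)-C_x$ with $C_x<\infty$. As $\nu\ll|\eta|$, the lemma follows.
\end{proof}

\begin{lemma}\label{L:var}
There is a universal constant $C$ such that $\mathrm{Var}_x\big(\int h\,dA^\eta\big)\leq C\|\eta\|^2$ for all $x$ and all $h\in\mathcal H_1$.
\end{lemma}

\begin{proof}
By the Markov property, the variance equals
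$$
2\iint_{s<t}h(s)h(t)\iint p_s(y-x)\big(p_{t-s}(z-y)-p_t(z-x)\big)\,\eta(dy)\,\eta(dz)\,ds\,dt .
$$
The kernel in the inner integral is at most $C(t(t-s))^{-1/2}$ in absolute value. For $s\geq t/2$ this follows from $p_u\leq u^{-1/2}$. For $s<t/2$, the difference in brackets is at most $C(|y-x|/t+s/t^{3/2})$ in absolute value, and $|y-x|\,p_s(y-x)\leq1$. Substituting $s=ut$ and using the Cauchy--Schwarz inequality, we get
$$
\iint_{s<t}\frac{h(s)h(t)}{\sqrt{t(t-s)}}\,ds\,dt=\int_0^1\frac{du}{\sqrt{1-u}}\int h(ut)h(t)\,dt\leq\int_0^1\frac{du}{\sqrt{u(1-u)}}=\pi .
$$
This proves the bound.
\end{proof}

\begin{theorem}\label{T:measure}
Under Assumption~\ref{A:energy}, $A^\nu$ is visible. In particular, if $B$ and $W$ have constant correlation and $\mu$ is thick, then $A^\mu$ is adapted to the filtration of $W+A^\mu$.
\end{theorem}

\begin{proof}
Take $h_n$ from Lemma~\ref{L:mean}, and choose $k_n\to\infty$ with $\nu(|e_n|\leq2k_n)\to0$. For $t>1/n$ put
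$$
S^n_t=\int h_n(s)\,d_s(X_t-X_{t-s}),\qquad\Gamma_n=\{t>1/n:|S^n_t|>k_n\}.
$$
Since $S^n_t$ is a finite combination of past increments of $X$, we have $\Gamma_n\in\mathcal P(\mathbb G)$. It suffices to prove that $\lambda(\Gamma_n)\to0$ and $\lambda_{A^\nu}(\Gamma_n^c)\to0$ for every $T$.

For fixed $t$, the contribution of $W$ to $S^n_t$ is centered Gaussian with variance at most $1$. The contribution of $A^\mu$ has $L^1$ norm at most $\|\mu\|\,\|h_n\|_1(t-1/n)^{-1/2}$. Hence $P(|S^n_t|>k_n)\to0$, and $\lambda(\Gamma_n)\to0$.

Now fix $a\in(0,T)$ and let $\delta=1/n\leq a/2$. Choose $\delta'>0$ such that $h_n$ is supported in $[\delta',\delta]$. The process $H_t=1_{\{|S^n_t|\leq k_n\}}$ is a predictable process delayed by $\delta'$. For such processes,
$$
E\int_a^TH_t\,dA^\nu_t=\int_a^TE\big(H_t\,(p_{\delta'}*\nu)(B_{t-\delta'})\big)\,dt .
$$
Indeed, the Markov property gives this for delayed rectangles, and the monotone class theorem gives it in general.

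The variable $H_t$ depends only on the increments of $X$ in $[t-\delta,t-\delta']$. The density of $B_{t-\delta}$ is at most $a^{-1/2}$, so at the cost of this factor we may compute under $P_m$ on that interval. Reverse time there by Lemma~\ref{L:rev}. The weight $p_{\delta'}*\nu$ becomes the initial density, and it is the density at time $\delta'$ of a Brownian motion with initial measure $\nu$. Therefore
$$
E\int_a^TH_t\,dA^\nu_t\leq\frac T{\sqrt a}\int P_x\Big(\Big|\int h_n\,dW^*+\int h_n\,dA^\eta\Big|\leq k_n\Big)\,\nu(dx).
$$
Under $P_x$, the sum of the two integrals has mean $e_n(x)$. Its variance is bounded uniformly in $x$ and $n$ by Lemma~\ref{L:var}. By Chebyshev's inequality, the right side tends to zero. Since $E(A^\nu_a)\to0$ as $a\to0$, we get $\lambda_{A^\nu}(\Gamma_n^c)\to0$.

For constant correlation $\eta=\mu$, and the last assertion follows from Lemma~\ref{L:null}.
\end{proof}

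\subsection{Application to independent noise}

\begin{theorem}\label{T:indep}
Let $W$ be independent of $B$. Let $\mu\neq0$ satisfy
$$
C^{-1}g(u)\leq|\mu|(I(x,u))\leq Cg(u)
$$
for all $x$ in its support and all small $u$, where $g$ is a Borel function. Then $A^\mu$ is adapted to the filtration of $W+A^\mu$ if and only if $\int_0g(u)^2\,du/u=\infty$.
\end{theorem}

\begin{proof}
If the integral diverges, $\mu$ is thick and Theorem~\ref{T:measure} applies. Suppose that it converges. Covering the line by intervals of length $\sqrt s$ gives $\|p_s*|\mu|\|_\infty\leq C'g(\sqrt s)/\sqrt s$ for small $s$. So there is $T>0$ with
$$
\int_0^T\|p_s*|\mu|\|_\infty^2\,ds\leq\tfrac12 .
$$
Let $b_\epsilon=p_\epsilon*\mu$, let $B'$ be an independent copy of $B$, and put
$$
\Theta=\int_0^Tb_\epsilon(B_s)\,b_{\epsilon'}(B'_s)\,ds .
$$
The integral of $|b_\epsilon(B)b_{\epsilon'}(B')|$ over $[0,T]$ has mean at most $\frac12$ from every pair of starting points. Khasminskii's lemma~\cite{Khas} then gives $E(e^{|\Theta|})\leq2$.

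Let $Q$ be Wiener measure on $C[0,T]$, and let $X^\epsilon=W+\int b_\epsilon(B)\,ds$. For a Borel set $F$ of paths, the measure $P(B\in F,\ X^\epsilon\in\cdot)$ has a density $D^\epsilon_F$ with respect to $Q$. The Cameron--Martin formula gives
$$
\int D^\epsilon_FD^{\epsilon'}_{F'}\,dQ=E\big(1_F(B)1_{F'}(B')e^\Theta\big).
$$
By the Cauchy--Schwarz inequality and the bound on $E(e^{|\Theta|})$,
\begin{equation}\label{eq:overlap}
\tfrac12P(B\in F)^2P(B\in F')^2\leq\int D^\epsilon_FD^{\epsilon'}_{F'}\,dQ\leq2 .
\end{equation}
The continuity of local times implies that $X^\epsilon\to X$ uniformly on $[0,T]$, almost surely. So $D^\epsilon_F$ converges weakly in $L^2(Q)$ to a density $D_F$ of $P(B\in F,\ X\in\cdot)$. Letting first $\epsilon'$ and then $\epsilon$ tend to zero preserves (\ref{eq:overlap}).

If the event $\{B\in F\}$ is determined by $(X_s)_{s\leq T}$, then $D_FD_{F^c}=0$, and the event has probability $0$ or $1$. Thus, if $A^\mu$ were $\mathbb G$~adapted, it would be deterministic on $[0,T)$. By the Markov property, $E_x(A^\mu_u)=\int_0^u(p_s*\mu)(x)\,ds$ would then be almost everywhere constant in $x$ for small $u$. This function of $x$ is integrable, so it would vanish. Taking Fourier transforms gives $\mu=0$, a contradiction.
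\end{proof}

For example, if $g(u)=(\log1/u)^{-\theta}$, recovery holds exactly when $\theta\leq\frac12$. It fails for $g(u)=u^d$, for every $d\in(0,1]$.

\subsection{Application to the noiseless case}

\begin{corollary}\label{C:noiseless}
Let $\mu=\mu_1+b(x)\,dx$, where $\mu_1$ is thick and $b\in L^1(\mathbb R)\cap L^2(\mathbb R)$. Then $B+A^\mu$ and $B$ generate the same filtration.
\end{corollary}

\begin{proof}
A thick measure is singular. Otherwise $|\mu_1|(I(x,u))\leq Cu$ would hold for all $u$ on a set $S$ of positive $|\mu_1|$-measure, and the integral in Assumption~\ref{A:energy} would converge. Hence $|\mu|\geq|\mu_1|$, and Assumption~\ref{A:energy} holds with $r=1$, $\eta=\mu$ and $\nu=|\mu_1|$. By Theorem~\ref{T:measure} and Lemma~\ref{L:null}, $A^{\mu_1}$ is $\mathbb G$~adapted. So is
$$
X'=X-A^{\mu_1}=B+\int_0^\cdot b(B_s)\,ds .
$$
Since $b^2$ is integrable, Khasminskii's lemma gives Novikov's condition on bounded intervals. Under a locally equivalent measure, $X'$ is then a Brownian motion and $dB=dX'-b(B)\,dt$. This equation has pathwise uniqueness for integrable $b$~\cite{LeGall}. By the Yamada--Watanabe theorem, $B$ is adapted to the filtration of $X'$, and hence to $\mathbb G$. The reverse inclusion is clear.
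\end{proof}

This covers atomic measures with a dense set of atoms and weights of both signs, and also some measures without atoms. We have not been able to decide whether $B+A^\mu$ generates the filtration of $B$ for \emph{every} finite signed measure $\mu$. For the Cantor measure, Theorem~\ref{T:indep} shows that recovery fails with independent noise, so a proof would have to use the dependence between $W$ and $B$.

\end{document}
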